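\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Df}{Definition}[section]
\newtheorem{Te}[Df]{Theorem}
\newtheorem{Po}[Df]{Proposition}
\newtheorem{Cr}[Df]{Corollary}
\newtheorem{Lm}[Df]{Lemma}
\newtheorem{Ex}[Df]{Example}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\ \rule{2mm}{2mm}\par\medskip}
\numberwithin{equation}{section}

\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{\bf No algorithm decides whether a homogeneous potential is 3-Calabi-Yau}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berger and Solotar asked which homogeneous potentials of degree $N+1$ in $n$ variables are 3-Calabi-Yau. We prove that this problem is algorithmically unsolvable: in characteristic zero for each $N\geq 2$ and each $n\geq 121$, and over every field when $n$ varies. We also determine the sets which occur as the non-Calabi-Yau locus of a linear family of potentials with integer coefficients. They are exactly the recursively enumerable unions of algebraic sets. The proof shows that every $N$-homogeneous algebra of global dimension 2 is a retract of a 3-Calabi-Yau algebra. As applications, we construct a Koszul 3-Calabi-Yau algebra which is not a domain, and we describe the Koszul loci of certain families of artinian Gorenstein algebras of socle degree 3.
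\end{abstract}

\section{Introduction}

An algebra $A$ is $d$-Calabi-Yau in the sense of Ginzburg~\cite{Gi} if it has a finite resolution by finitely generated projective bimodules and the Hochschild cohomology $\mathrm{H}^{\bullet}(A,A\otimes A)$ is the bimodule $A$ placed in degree $d$. Bocklandt~\cite{Bo} showed that, in characteristic zero, the relations of a graded 3-Calabi-Yau algebra generated in degree one are the cyclic derivatives of a single non-commutative polynomial $w$, its \emph{potential}. Every potential $w$ defines an algebra $A(w)$, and $w$ is said to be 3-Calabi-Yau when $A(w)$ is.

Berger and Solotar~\cite{BS} pose the problem of determining the 3-Calabi-Yau potentials among the homogeneous potentials of degree $N+1$ in $n$ variables, where $N\geq 2$. Complete lists are known for $(n,N)=(3,2)$ and $(2,3)$, see~\cite{MS,MU,IS}. In general, the property is equivalent to the exactness of a certain complex~\cite{Bo,Gi}, and by the main theorem of~\cite{BS} it can be read from the Hilbert series when $A(w)$ is $N$-Koszul. These criteria involve infinitely many graded components of $A(w)$. Our first result, proved in Section 5, is that no finite procedure can replace them.

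\begin{Te} \label{undec}
Fix $N\geq 2$ and a field $k$.

(i) Assume that $k$ has characteristic zero and fix $n\geq 121$. There is no algorithm deciding whether a homogeneous potential of degree $N+1$ in $n$ variables, with integer coefficients, is 3-Calabi-Yau over $k$.

(ii) If $n$ is part of the input, the same holds in every characteristic.
\end{Te}

One can still ask what the set of 3-Calabi-Yau potentials looks like. Our main theorem gives an exact description of its linear sections. Call \emph{system} a finite sequence of polynomials in $\mathbb{Z}[t_1,\ldots,t_m]$. For a set $\cS$ of systems and a field $k$, let $Z_{\cS}(k)$ be the set of those $\lambda\in k^m$ which are a common zero of at least one system of $\cS$. Recall that a set is \emph{recursively enumerable} if some Turing machine lists its elements.

\begin{Te} \label{main}
Fix $N\geq 2$ and $m\geq 0$.

(i) Let $w_0,\ldots,w_m$ be homogeneous potentials of degree $N+1$ with integer coefficients. There is a recursively enumerable set $\cS$ of systems such that, for every field $k$ and every $\lambda\in k^m$,
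\begin{equation} \label{locus}
w_0+\lambda_1w_1+\cdots+\lambda_mw_m \mbox{ is 3-Calabi-Yau over } k \quad\Longleftrightarrow\quad \lambda\notin Z_{\cS}(k).
\end{equation}

(ii) Conversely, let $\cS$ be any recursively enumerable set of systems. There are homogeneous potentials $w_0,\ldots,w_m$ of degree $N+1$ with integer coefficients such that (\ref{locus}) holds for every field $k$ and every $\lambda\in k^m$. They can be computed from a Turing machine listing $\cS$.
\end{Te}

Part (i) follows easily from known criteria, and the substance is in (ii). For instance, there is a line $w_0+\lambda w_1$ of complex cubic potentials whose non-Calabi-Yau members are exactly those for which $\lambda$ is a prime number.

The closest earlier results are the following. In characteristic zero, Anick~\cite{An2} encoded Diophantine equations in quadratic algebras and deduced that no algorithm recognizes global dimension 2. Roos~\cite{Ro} found a family of commutative algebras in which the Koszul property fails arbitrarily late, and McCullough and Seceleanu~\cite{McS} turned it into a family of Gorenstein algebras with Hilbert function $(1,14,14,1)$. By Koszul duality, their examples show that the Calabi-Yau property cannot be tested up to a degree depending only on $n$ and $N$. They leave room for a test depending on the coefficients of $w$, and Theorem~\ref{undec} excludes it.

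The difficulty in carrying ideas such as Anick's over to potentials is that the relations of $A(w)$ cannot be chosen freely. We overcome it in Section 3 with the following theorem, valid over any field.

\begin{Te} \label{retract}
Let $\rho=(\rho_1,\ldots,\rho_s)$ be any family of homogeneous elements of degree $N\geq 2$ in $k\langle x_1,\ldots,x_g\rangle$, and let $E$ be the quotient algebra. There is an explicit homogeneous potential $w(\rho)$ of degree $N+1$ in $4g+s+5$ variables, depending affinely on $\rho$, such that $E$ is a retract of $A(w(\rho))$. It is 3-Calabi-Yau if and only if the $\rho_j$ are linearly independent and $E$ has global dimension at most 2.
\end{Te}

The statement is analogous to the reflection trick of Davis~\cite{Da}, by which the fundamental group of a finite aspherical complex is a retract of that of a closed aspherical manifold. The proof is different: we first enlarge $E$, and then take a Calabi-Yau completion in the sense of Keller~\cite{Ke}. Together with Anick's theorem, Theorem~\ref{retract} already gives undecidability for cubic potentials in characteristic zero. To obtain Theorem~\ref{main}, all fields and an explicit $n$, we use weighted transducers in place of Diophantine equations (Section 4). Our proofs do not depend on~\cite{An2}.

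Theorem~\ref{retract} also has a ring-theoretic consequence. AS-Gorenstein algebras of global dimension 2 are domains, whatever their growth~\cite{Zh}. In global dimension 3, those which are generated in degree one and have polynomial growth are domains~\cite{ATV}; see~\cite{RR} for recent work on this property for Koszul algebras. The growth assumption turns out to be necessary, and we know of no earlier example showing this.

\begin{Cr} \label{nil}
Over any field and for any $N\geq 2$, there is an $N$-Koszul 3-Calabi-Yau algebra in 14 generators which contains a non-zero element of square zero.
\end{Cr}

When $N=2$, the potentials in Theorems~\ref{undec} and~\ref{main}(ii) can be taken to be polarizations of commutative cubic forms. In Section 6 we deduce the same two statements for the Koszul property of artinian Gorenstein algebras of socle degree 3.

\section{Inert families and potential algebras}

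In the whole paper $k$ is an arbitrary field and $N\geq 2$. For a finite set $X$ of letters, $X^{*}$ is the set of words in $X$, $kX$ is the vector space with basis $X$, and $k\langle X\rangle$ is the free algebra, graded by length. The Hilbert series of a graded space $M$ is written $h_M(t)$. If $r\in k\langle X\rangle$ has no constant term, we define $x^{-1}r$ and $rx^{-1}$ by
$$r=\sum_{x\in X}x\,(x^{-1}r)=\sum_{x\in X}(rx^{-1})\,x.$$

Let $\rho=(\rho_1,\ldots,\rho_s)$ be a family of homogeneous elements of degree $N$ in $k\langle X\rangle$, and let $E=E(\rho)$ be the quotient by the ideal they generate. There is a standard exact sequence of right $E$-modules
\begin{equation} \label{pres}
E^s\stackrel{J}{\longrightarrow}E^X\longrightarrow E\longrightarrow k\longrightarrow 0,
\end{equation}
where $J(e_1,\ldots,e_s)=\big(\sum_j(x^{-1}\rho_j)e_j\big)_{x\in X}$ and the next map is $(e_x)\mapsto\sum_x xe_x$. The maps are homogeneous when the bases of $E^s$ and $E^X$ are placed in degrees $N$ and $1$.

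\begin{Df}
The family $\rho$ is inert if $J$ is injective.
\end{Df}

These are the strongly free sets of Anick~\cite{An1}. Comparing (\ref{pres}) with a minimal resolution, we see that $\rho$ is inert if and only if the $\rho_j$ are linearly independent and $E$ has global dimension at most 2. Counting dimensions in (\ref{pres}), we see that $\rho$ is inert if and only if
\begin{equation} \label{gs}
h_E(t)^{-1}=1-|X|t+st^N.
\end{equation}
For example, take $s$ distinct words of length $N$ \emph{without overlaps}, meaning that no non-empty proper suffix of one of them is a prefix of one of them. The number $c_d$ of words of length $d$ avoiding them satisfies $c_d=|X|c_{d-1}-sc_{d-N}$ for $d\geq 1$, so they form an inert family.

A potential $w$ is an element of $k\langle X\rangle$ taken modulo the span of the commutators. Its cyclic derivatives are defined on a word $p$ by $\partial_xp=\sum_{p=uxv}vu$. From now on, $w$ is homogeneous of degree $N+1$, and $A=A(w)$ is the algebra $E(\rho)$ for $\rho=(\partial_xw)_{x\in X}$. If $c(w)$ denotes the sum of the $N+1$ cyclic rotations of $w$, then
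$$c(w)=\sum_{x}x\,\partial_xw=\sum_x(\partial_xw)\,x.$$
Hence (\ref{pres}) extends to a complex
$$K_w:\qquad 0\longrightarrow A\longrightarrow A^X\stackrel{J}{\longrightarrow}A^X\longrightarrow A\longrightarrow k\longrightarrow 0,$$
whose first map is $e\mapsto(xe)_{x\in X}$. We also need Ginzburg's differential graded algebra $\Gamma_w$. It is freely generated by letters $x$, $x^{\vee}$ ($x\in X$) and $\zeta$, of homological degrees $0,1,2$ and of weights $1,N,N+1$, with
$$dx=0,\qquad dx^{\vee}=\partial_xw,\qquad d\zeta=\sum_x(x^{\vee}x-xx^{\vee}).$$
Its homology in degree zero is $A$.

We will use the graded Nakayama lemma in the following form. Over a connected graded algebra $B$, a finite complex $P$ of graded free modules with degrees bounded below is the direct sum of a contractible complex and of a complex whose differential is zero modulo $B_+$. Thus $P$ is exact if its reduction modulo $B_+$ is exact. If the reduction has homology only at the last term, then so has $P$, and this homology of $P$ is a free module.

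The next proposition is known; see~\cite{Gi}, Theorem 4.3 in~\cite{Bo} and Section 2 of~\cite{BS}. We recall the arguments because we need them in every characteristic.

\begin{Po} \label{crit}
The following are equivalent.

(i) $w$ is 3-Calabi-Yau.

(ii) $K_w$ is exact.

(iii) $H_i(\Gamma_w)=0$ for all $i>0$.
\end{Po}
\begin{proof}
(i)$\Rightarrow$(ii). A connected graded 3-Calabi-Yau algebra is AS-Gorenstein of global dimension 3 (Lemma 1.2 in~\cite{RRZ}). So the dual of the minimal resolution of the right module $k$ is, up to a shift, the minimal resolution of the left module $k$. The ranks are therefore $1,n,n,1$, where $n=|X|$, and the generators have degrees $0,1,N,N+1$. It follows that the $\partial_xw$ are linearly independent and that $\ker J$ is free on one generator of degree $N+1$. The vector $(x)_{x\in X}$ is a non-zero element of this degree in $\ker J$, so it is such a generator.

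(ii)$\Rightarrow$(i). Consider the complex of bimodules
$$0\rightarrow A\otimes A\rightarrow A\otimes kX^{\vee}\otimes A\rightarrow A\otimes kX\otimes A\rightarrow A\otimes A\rightarrow 0.$$
Here $1\otimes1\mapsto\sum_x(x^{\vee}x-xx^{\vee})$, the element $x^{\vee}$ is sent to the sum of the $u\otimes y\otimes v$ over all factorizations $uyv$ of the terms of $\partial_xw$ with $y\in X$, and $x\mapsto1\otimes x-x\otimes1$. This complex is isomorphic to its bimodule dual by the symmetry of the non-commutative Hessian (see~\cite{BS}), which is an identity over $\mathbb{Z}$. After augmentation by the product $A\otimes A\rightarrow A$, it is a complex of free left modules whose reduction modulo $A_+$ is $K_w$. So it is a self-dual resolution of $A$, and $A$ is 3-Calabi-Yau.

(ii)$\Leftrightarrow$(iii). Write $\Gamma=\Gamma_w$, and let $C$ be the cone of the inclusion of the augmentation ideal into $\Gamma$. It is quasi-isomorphic to $k$. As a right $\Gamma$-module it is free on $1$ and the shifted generators of $\Gamma$, and the augmented complex $C\otimes_{\Gamma}A\rightarrow k$ is $K_w$ up to signs. Let $I$ be the kernel of $\Gamma\rightarrow A$. Then (ii) says that $C\otimes_{\Gamma}I$ is acyclic, and (iii) says that $I$ is acyclic. Now $C\otimes_{\Gamma}I$ has a finite filtration whose first term is $I$ and whose other subquotients are sums of copies of $I$ shifted to higher weights. So it is acyclic if $I$ is. If $I$ is not acyclic, the two complexes have the same homology in the lowest weight where $I$ has homology.
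\end{proof}

The following is a concrete case of Keller's Calabi-Yau completion~\cite{Ke}. For a single quadratic relation it is due to Berger and Pichereau~\cite{BP}, and for $N=2$ it is Koszul dual to the idealizations used in~\cite{MSS,McS}. We give a direct proof.

\begin{Po} \label{compl}
Let $r=(r_1,\ldots,r_p)$ be an inert family of degree $N$ in a set of letters $Y$, and let $B=E(r)$. Assume that the complex
\begin{equation} \label{depth}
0\longrightarrow B\longrightarrow B^Y\longrightarrow B^p,\qquad e\mapsto(ye)_{y},\qquad (e_y)_y\mapsto\Big(\sum_y(r_jy^{-1})e_y\Big)_j
\end{equation}
is exact at $B$ and at $B^Y$. Let $Z=\{z_1,\ldots,z_p\}$ be a set of new letters. Then $w=\sum_jz_jr_j$ is 3-Calabi-Yau.
\end{Po}
\begin{proof}
We have $\partial_{z_j}w=r_j$. For $y\in Y$, the derivative $\partial_yw$ has degree one in $Z$, and
\begin{equation} \label{swap}
z_j^{-1}\partial_yw=r_jy^{-1}.
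\end{equation}
Consider the complex of $B$-bimodules
$$0\longrightarrow B\otimes B\longrightarrow B\otimes kY^{\vee}\otimes B\longrightarrow B\otimes kZ\otimes B\longrightarrow 0$$
given by $1\otimes1\mapsto\sum_y(y^{\vee}y-yy^{\vee})$ and $y^{\vee}\mapsto\partial_yw$. It is a complex because $\sum_y\big((\partial_yw)y-y\,\partial_yw\big)=\sum_j(z_jr_j-r_jz_j)$. Let $\omega$ be its homology at the last term. Then $A=A(w)$ is the tensor algebra $T_B(\omega)$. By (\ref{swap}), the functor $k\otimes_B-$ takes this complex to (\ref{depth}). Hence $\omega$ is a free left $B$-module, and so are its tensor powers and $A$. Moreover, $k\otimes_B\omega$ is the cokernel of the last map of (\ref{depth}).

Remove the term $k$ from $K_w$. What remains contains the subcomplex $A^Z\rightarrow A^Y\rightarrow A$, in degrees $2,1,0$, obtained by applying $-\otimes_BA$ to the resolution (\ref{pres}) of $k$ over $B$. By (\ref{swap}), the quotient $A\rightarrow A^Y\rightarrow A^Z$, in degrees $3,2,1$, is obtained by applying $-\otimes_BA$ to (\ref{depth}). Since this functor is exact, the homology of the subcomplex is $k\otimes_BA$ in degree 0, and that of the quotient is $k\otimes_B\omega\otimes_BA$ in degree 1. The connecting map
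$$k\otimes_B\omega\otimes_BA\longrightarrow k\otimes_BA$$
is induced by the product. It is injective with cokernel $k$, since $A=B\oplus(\omega\otimes_BA)$ as a $B$-bimodule. Thus $K_w$ is exact.
\end{proof}

\section{Retracts of 3-Calabi-Yau algebras}

An inert family need not satisfy the assumption of Proposition~\ref{compl}. For example $x_1x_2$ is inert, while $zx_1x_2$ is not 3-Calabi-Yau. We show that the assumption can always be achieved by adding letters and relations which depend only on the number of generators and on $N$.

Fix a sign $\eta=\pm1$, and from now on write
$$[u,v]=uv-\eta\,vu.$$
The choice $\eta=1$ is enough until Section 6. Let $\rho=(\rho_1,\ldots,\rho_s)$ be any family of homogeneous elements of degree $N$ in $X=\{x_1,\ldots,x_g\}$, and put $E=E(\rho)$ and $\nu=N-1$. Let
$$Y=X\sqcup\{\alpha,\beta,\gamma,y_1,\ldots,y_g\}.$$
Let $r=(r_1,\ldots,r_p)$, with $p=s+2g+2$, consist of $\rho_1,\ldots,\rho_s$ followed by
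\begin{equation} \label{added}
[\gamma^{\nu},\alpha],\qquad[\gamma^{\nu},y_i],\qquad[\beta^{\nu},\alpha],\qquad[\beta^{\nu},y_i]-[\alpha^{\nu},x_i]\qquad(1\leq i\leq g).
\end{equation}
We set $B=E(r)$ and
$$w(\rho)=z_1r_1+\cdots+z_pr_p.$$
This is a homogeneous potential of degree $N+1$ in $4g+s+5$ variables.

\begin{Lm} \label{enlarge}
(i) If $\rho$ is inert, then $r$ is inert.

(ii) For any $\rho$, the complex (\ref{depth}) is exact at $B$ and at $B^Y$.
\end{Lm}
\begin{proof}
Order the words by length and then lexicographically, with $\beta$ and $\gamma$ greater than all other letters. The leading words of the relations (\ref{added}) are
\begin{equation} \label{lead}
\gamma^{\nu}\alpha,\qquad\gamma^{\nu}y_i,\qquad\beta^{\nu}\alpha,\qquad\beta^{\nu}y_i.
\end{equation}
They have no overlaps and contain no letter of $X$. By the diamond lemma~\cite{Be}, adding (\ref{added}) to a Gr\"obner basis of the ideal $(\rho)$ of $k\langle X\rangle$ gives a Gr\"obner basis of $(r)$. So $B$ has as a basis the \emph{normal} words, those containing no word (\ref{lead}) and no leading word of the ideal $(\rho)$ of $k\langle X\rangle$.

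(i) This basis shows that $B$ has the Hilbert series of the free product of $E$ with the algebra generated by $\alpha,\beta,\gamma,y_1,\ldots,y_g$ subject to the monomial relations (\ref{lead}). Hence
$$h_B(t)^{-1}=h_E(t)^{-1}-(g+3)t+(2g+2)t^N,$$
and we conclude by (\ref{gs}).

(ii) We first prove that left multiplication by each of $\alpha,\beta,\gamma$ is injective on $B$, and that
\begin{equation} \label{div}
\gamma^{\nu}e\in\alpha B\quad\Longrightarrow\quad e\in\alpha B.
\end{equation}
Let $u$ be a normal word. Then $\alpha u$ is normal. So multiplication by $\alpha$ is injective, and $\alpha B$ is spanned by the normal words beginning with $\alpha$.

Write $u=u_1u_2$, where $u_1$ is the longest prefix of $u$ in the letters $\gamma,\alpha,y_1,\ldots,y_g$. In $B$ we have $\gamma^{\nu}u=\pm u_1\gamma^{\nu}u_2$. The word $u_1\gamma^{\nu}u_2$ is normal, because $u_2$ is empty or begins with $\beta$ or some $x_i$. It determines $u$, and it begins with $\alpha$ if and only if $u$ does. This proves (\ref{div}) and the injectivity for $\gamma^{\nu}$, hence for $\gamma$.

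Now let $u_1$ be the longest prefix of $u=u_1u_2$ in the letters $\beta,\alpha,y_1,\ldots,y_g$. Then $\beta^{\nu}u$ equals $\pm u_1\beta^{\nu}u_2$ plus a combination of words with fewer letters $\beta$, and reduction to normal form never increases the number of these letters. As before, $u_1\beta^{\nu}u_2$ is normal and determines $u$. Given $e\neq0$, we see that $\beta^{\nu}e\neq0$ by looking at the normal words of $e$ with the most letters $\beta$. So multiplication by $\beta$ is injective.

The first map of (\ref{depth}) is now clearly injective. Let $(e_y)_{y\in Y}$ be in the kernel of the second one. The relations (\ref{added}) give the equations
\begin{align*}
\gamma^{\nu}e_{\alpha}&=\eta\,\alpha\gamma^{\nu-1}e_{\gamma}, &
\gamma^{\nu}e_{y_i}&=\eta\,y_i\gamma^{\nu-1}e_{\gamma},\\
\beta^{\nu}e_{\alpha}&=\eta\,\alpha\beta^{\nu-1}e_{\beta}, &
\beta^{\nu}e_{y_i}-\eta\,y_i\beta^{\nu-1}e_{\beta}&=\alpha^{\nu}e_{x_i}-\eta\,x_i\alpha^{\nu-1}e_{\alpha}.
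\end{align*}
By the first equation and (\ref{div}), $e_{\alpha}=\alpha e$ for some $e\in B$. Subtracting $(ye)_y$, we may assume that $e_{\alpha}=0$. The four equations then give successively $e_{\gamma}=0$, $e_{y_i}=0$, $e_{\beta}=0$ and $e_{x_i}=0$.
\end{proof}

We can now establish Theorem~\ref{retract} in the following form.

\begin{Te} \label{retract2}
Let $\rho$ be any finite family of homogeneous elements of degree $N$ in $k\langle X\rangle$. The graded algebra $E(\rho)$ is a retract of $A(w(\rho))$, and $w(\rho)$ is 3-Calabi-Yau if and only if $\rho$ is inert.
\end{Te}
\begin{proof}
Put $w=w(\rho)$ and $A=A(w)$. Since $\rho_j=\partial_{z_j}w$, the inclusion of the letters defines a morphism $E\rightarrow A$. In the other cyclic derivatives of $w$, every word contains a letter outside $X$. So sending these letters to zero defines a retraction $\pi:A\rightarrow E$.

If $\rho$ is inert, $w$ is 3-Calabi-Yau by Lemma~\ref{enlarge} and Proposition~\ref{compl}. Conversely, assume that $w$ is 3-Calabi-Yau, and let $(e_1,\ldots,e_s)\in E^s$ be in the kernel of the map $J$ of (\ref{pres}). Consider the vector of $A^{Y\sqcup Z}$ whose component at $z_j$ is $e_j$ for $j\leq s$, and whose other components are zero. It lies in the kernel of the map $J$ of $K_w$. Since $K_w$ is exact, there is $e\in A$ with $e_j=z_je$ for all $j\leq s$. Applying $\pi$ gives $e_j=0$.
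\end{proof}

\begin{Ex}\rm
Take $g=2$ and the single relation $x_1^{N-1}x_2$. It has no overlaps, so it is inert, and $w(\rho)$ is a 3-Calabi-Yau potential in 14 variables. The resolution $K_w$ shows that its algebra is $N$-Koszul. The element $x_2x_1^{N-1}$ has square zero, and it is non-zero because it is non-zero in the retract $E$. This proves Corollary~\ref{nil}. For $N=2$ the potential is
\begin{multline*}
z_1x_1x_2+z_2[\gamma,\alpha]+z_3[\gamma,y_1]+z_4[\gamma,y_2]+z_5[\beta,\alpha]\\
+z_6\big([\beta,y_1]-[\alpha,x_1]\big)+z_7\big([\beta,y_2]-[\alpha,x_2]\big).
\end{multline*}
These algebras have exponential growth, so they do not bear on the conjecture that regular algebras of polynomial growth are domains.
\end{Ex}

\section{Potentials attached to transducers}

\begin{Df}
A transducer $\cT$ consists of three disjoint finite sets $\Sigma$, $\Delta$, $Q$ (input letters, output letters, states), of an injection $a\mapsto\bar a$ from $\Sigma$ to $\Delta$, and of scalars
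$$\iota(q),\qquad\mu(q,a,b,q'),\qquad\phi(q)\qquad(q,q'\in Q,\ a\in\Sigma,\ b\in\Delta),$$
called its weights. It computes the linear map $\Theta:k\langle\Sigma\rangle\rightarrow k\langle\Delta\rangle$ given by
$$\Theta(a_1\ldots a_{\ell})=\sum\iota(q_0)\,\mu(q_0,a_1,b_1,q_1)\cdots\mu(q_{\ell-1},a_{\ell},b_{\ell},q_{\ell})\,\phi(q_{\ell})\ b_1\ldots b_{\ell},$$
where $\ell\geq0$ and the sum runs over all $q_i\in Q$ and $b_i\in\Delta$.
\end{Df}

Apart from the auxiliary injection, which we extend to words letter by letter, this is the usual notion of a letter-to-letter weighted transducer. Our aim is a potential which is 3-Calabi-Yau exactly when $\Theta$ is injective. The algebras of the next lemma are built from a module over a tensor product of two free algebras. In Koszul dual form, this device underlies the examples of Roos~\cite{Ro}.

Let $\Sigma'$, $\Delta'$, $Q'$ be disjoint finite sets. A \emph{rule} is a linear combination $\sigma$ of words $qa$ and $bq$, where $a\in\Sigma'$, $b\in\Delta'$ and $q\in Q'$. We denote by $[\sigma]$ the element obtained by replacing each $qa$ by $[a,q]$ and each $bq$ by $[b,q]$.

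\begin{Lm} \label{rules}
Let $\sigma_1,\ldots,\sigma_l$ be rules. The quadratic family in the letters $\Sigma'\sqcup\Delta'\sqcup Q'$ formed by the $[a,b]$ ($a\in\Sigma'$, $b\in\Delta'$) and the $[\sigma_j]$ is inert if and only if the elements
$$v\,\sigma_j\,u\qquad(v\in\Delta'^{*},\ 1\leq j\leq l,\ u\in\Sigma'^{*})$$
of the free algebra are linearly independent.
\end{Lm}
\begin{proof}
Let $U$ be the algebra generated by $\Sigma'\sqcup\Delta'$ with the relations $[a,b]$. It has the basis $vu$ ($v\in\Delta'^{*}$, $u\in\Sigma'^{*}$), so $h_U(t)^{-1}=(1-|\Sigma'|t)(1-|\Delta'|t)$. The algebra $E$ defined by the whole family is the tensor algebra $T_U(D)$, where $D$ is the quotient of the bimodule $U\otimes kQ'\otimes U$ by the sub-bimodule generated by the $[\sigma_j]$.

Let $F=U\otimes kQ'$ be the free left module on $Q'$, placed in degree one. Define $f_j\in F$ by replacing, in $\sigma_j$, each $qa$ by $a\otimes q$ and each $bq$ by $b\otimes q$. Put $F'=\sum_jUf_j$ and $M=F/F'$.

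For a graded left $U$-module $L$, make $L\otimes U$ a bimodule by right multiplication and by
\begin{equation} \label{diag}
x\,(m\otimes e)=xm\otimes e+\eta^{\deg m}\,m\otimes xe\qquad(x\in\Sigma'\sqcup\Delta').
\end{equation}
This is well defined: in the action of $ab-\eta\,ba$ the mixed terms cancel, leaving $[a,b]m\otimes e+m\otimes[a,b]e=0$. By (\ref{diag}) and induction, if homogeneous elements $m_i$ generate $L$, then the $m_i\otimes1$ generate the bimodule $L\otimes U$. So the bimodule map
$$U\otimes kQ'\otimes U\longrightarrow F\otimes U,\qquad q\mapsto q\otimes1,$$
is surjective, hence bijective, both sides having the same Hilbert series. It sends $xq-\eta\,qx$ to $(x\otimes q)\otimes1$, and therefore $[\sigma_j]$ to $f_j\otimes1$. It follows that $D\cong M\otimes U$, and that $E\cong\bigoplus_{i\geq0}M^{\otimes i}\otimes U$ as a graded space. Thus
$$\frac{1}{h_E}=\frac{1-h_M}{h_U}=(1-|\Sigma'|t)(1-|\Delta'|t)-|Q'|t+\frac{h_{F'}}{h_U}.$$
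By (\ref{gs}), the family is inert if and only if $h_{F'}=l\,t^2h_U$, that is, if and only if the elements $vuf_j$ are linearly independent.

Finally, let $\tilde u$ be the word $u$ read backwards and let $\ell$ be its length. Embed $F$ linearly in the free algebra by $vu\otimes q\mapsto\eta^{\ell(\ell-1)/2}\,vq\tilde u$. Since $ub=\eta^{\ell}bu$ in $U$, the elements $vua\otimes q$ and $vub\otimes q$ are sent to $v(qa)\tilde u$ and $v(bq)\tilde u$, multiplied by the same sign $\eta^{\ell(\ell+1)/2}$. So $vuf_j$ is sent to $\pm v\sigma_j\tilde u$.
\end{proof}

Given a transducer $\cT$, we add two markers and two states:
$$\Sigma'=\Sigma\sqcup\{\#\},\qquad\Delta'=\Delta\sqcup\{\$\},\qquad Q'=Q\sqcup\{q_c,q_h\}.$$
We take the \emph{transition rules}
\begin{equation} \label{trans}
qa-\sum_{b,q'}\mu(q,a,b,q')\,bq',\qquad q\#-\phi(q)\,\$q_h,\qquad q_ca-\bar aq_c,\qquad q_c\#,
\end{equation}
for $q\in Q$ and $a\in\Sigma$, together with the \emph{starting rule}
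$$\sigma_0=\$q_c+\sum_{q\in Q}\iota(q)\,\$q.$$
Let $\rho(\cT)$ be the quadratic family attached to these rules by Lemma~\ref{rules}.

\begin{Po} \label{inj}
The family $\rho(\cT)$ is inert if and only if $\Theta$ is injective.
\end{Po}
\begin{proof}
We work in the span $W$ of the words $vqu$, with $v\in\Delta'^{*}$, $q\in Q'$ and $u\in\Sigma'^{*}$. Call such a word reducible if $q\neq q_h$ and $u$ is not empty. If $\sigma$ is a transition rule, $v\sigma u$ is a reducible word plus a combination of words with fewer letters of $\Sigma'$. Each reducible word is the first term of exactly one of these elements. So they are linearly independent, and the quotient $\overline W$ of $W$ by their span has as a basis the words which are not reducible. By Lemma~\ref{rules}, it remains to see when the classes of the $v\sigma_0u$ are linearly independent in $\overline W$.

If $u$ contains no $\#$, the class of $v\sigma_0u$ is $v\$\bar uq_c$ plus a combination of words ending with a letter of $Q$. Otherwise, write $u=u_1\#u_2$ with $u_1\in\Sigma^{*}$. Then the class of $v\sigma_0u$ is
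$$v\,\$\,\Theta(u_1)\,\$\,q_h\,u_2.$$
The word $v\$\bar uq_c$ determines $v$ and $u$, because $\bar u$ contains no $\$$, and it occurs in no other class. Hence the classes of the first kind take no part in any linear relation. A word $v\$v'\$q_hu_2$ with $v'\in\Delta^{*}$ determines $v$, $v'$ and $u_2$. Hence the classes of the second kind are linearly independent if and only if the $\Theta(u_1)$ are.
\end{proof}

Next we raise the degree. Let $\rho$ be a quadratic family in a set of letters $X$ and let $\kappa$ be a new letter. Replacing each word $xx'$ by $x\kappa^{N-2}x'$ gives a family $\rho^{(N)}$ of degree $N$ in $X\sqcup\{\kappa\}$. We keep the letter $\kappa$ even when $N=2$.

\begin{Lm} \label{raise}
The family $\rho^{(N)}$ is inert if and only if $\rho$ is inert.
\end{Lm}
\begin{proof}
Put $E=E(\rho)$ and $E'=E(\rho^{(N)})$. Call chain of size $d\geq1$ a word made of $d$ letters of $X$ separated by factors $\kappa^{N-2}$. A word which is not a power of $\kappa$ is uniquely of the form $\kappa^{e_0}c_1\kappa^{e_1}\ldots c_i\kappa^{e_i}$, where $c_1,\ldots,c_i$ are chains and $e_1,\ldots,e_{i-1}$ are different from $N-2$. For words $u$ and $v$, the words occurring in $u\rho_j^{(N)}v$ have the same exponents and the same sizes $d_1,\ldots,d_i$, and they differ only in two consecutive letters of $X$ within one chain. So $E'$ is the direct sum of $k[\kappa]$ and of spaces $E_{d_1}\otimes\cdots\otimes E_{d_i}$, one for each choice of sizes and exponents.

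Put $H=h_E(t^{N-1})$ and $K=(1-t)^{-1}$. A chain contributes the series $C=t^{2-N}(H-1)$, so that
$$h_{E'}=K+\frac{K^2C}{1-(K-t^{N-2})C}=\frac{KH}{H-KC}.$$
Equivalently, $h_{E'}^{-1}=1-t-t^{2-N}(1-H^{-1})$. If $\rho$ has $s$ elements, this equals $1-(|X|+1)t+st^N$ if and only if $h_E^{-1}=1-|X|t+st^2$.
\end{proof}

Combining Proposition~\ref{inj}, Lemma~\ref{raise} and Theorem~\ref{retract2}, we obtain the following.

\begin{Cr} \label{wT}
The potential $w_{\cT}=w(\rho(\cT)^{(N)})$, homogeneous of degree $N+1$, is 3-Calabi-Yau if and only if $\Theta$ is injective. Its coefficients are affine functions of the weights of $\cT$, with integer coefficients independent of $k$.
\end{Cr}

\section{Calabi-Yau loci of linear families}

We first encode a recursively enumerable set of systems in a single transducer.

\begin{Po} \label{turing}
From a Turing machine listing a set $\cS$ of systems, one can compute a transducer with weights in $\{0,1,-1,t_1,\ldots,t_m\}$ having the following property. For every field $k$ and every $\lambda\in k^m$, the map $\Theta$ obtained by putting $t_i=\lambda_i$ is injective if and only if $\lambda\notin Z_{\cS}(k)$.
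\end{Po}
\begin{proof}
\emph{Codes.} Let $\Omega=\{+,-,\tau_1,\ldots,\tau_m,\bullet\}$. A \emph{term} is a sign followed by a word in the $\tau_i$; it stands for the corresponding signed monomial in the $t_i$. A \emph{block} is a sequence of terms followed by $\bullet$; it stands for the sum of these terms. A \emph{code} is a sequence of blocks; it stands for a system. Empty words and empty sequences are allowed. From the given machine, we construct a deterministic Turing machine $\cM$ which accepts exactly the codes of the systems of $\cS$. We take $\cM$ with one tape, infinite to the right, with blank symbol $\square$, and with no move from its accepting state. Let $\cW$ be the set of words formed by a word of $\Omega^{*}$ followed by at least one blank.

\smallskip
\emph{Snapshots.} A \emph{snapshot} of length $\ell$ is a triple $(u,\delta,i)$. Here $u\in\cW$ has length $\ell$; $\delta$ is a word of length $\ell$ in the tape alphabet, exactly one letter of which is labelled by a state of $\cM$; and $i\in\{1,\ldots,\ell\}$ is called the clock. Writing $u$, $\delta$ and $0^{i-1}10^{\ell-i}$ on three tracks, we regard a snapshot as a word of length $\ell$ in a finite alphabet $\Xi$.

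A snapshot $v=(u,\delta,i)$ is \emph{accepting} if its state is the accepting state. It is \emph{live} if $i<\ell$ and $\cM$ has a move $\delta\rightarrow\delta'$ keeping the head within the $\ell$ cells; we then put $v^{+}=(u,\delta',i+1)$. The other snapshots are \emph{dead}. For $u\in\cW$, let $\ini(u)=(u,\delta,1)$, where $\delta$ is $u$ with its first letter labelled by the initial state. Because of the clock, the sequence $\ini(u),\ini(u)^{+},\ldots$ stops at a snapshot $\fin(u)$, which is accepting or dead, and whose first track is $u$. If $\fin(u)$ is accepting, then $u$ is a code of a system of $\cS$ followed by blanks. Conversely, if $u$ is such a code followed by sufficiently many blanks, then $\fin(u)$ is accepting.

\smallskip
\emph{Evaluation.} Let $\Sigma=\Omega\sqcup\{\square\}\sqcup\Xi$. Let $\Delta$ consist of two copies $\bar a$, $\hat a$ of each $a\in\Sigma$ and of one more letter $\star$. Consider the transducer with states $0,\ldots,4$, where $\iota$ and $\phi$ are the indicator functions of $0$ and of $4$, and where the non-zero weights $\mu(q,a,b,q')$ are the following.
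$$\begin{array}{c|c|c|c}
q\rightarrow q' & a & b & \mu\\ \hline
0\rightarrow0,\quad 3\rightarrow3 & \mbox{any letter of }\Omega & \bar a & 1\\
0\rightarrow1 & \pm & \bar a & \pm1\\
1\rightarrow1 & \tau_i & \bar a & t_i\\
1\rightarrow2 & +\mbox{ or }- & \bar a & 1\\
2\rightarrow2 & \mbox{any letter of }\Omega\setminus\{\bullet\} & \bar a & 1\\
1\rightarrow3,\quad 2\rightarrow3 & \bullet & \star & 1\\
3\rightarrow4,\quad 4\rightarrow4 & \square & \bar a & 1
\end{array}$$
Denote by $\ev$ the map it computes. It vanishes on the words outside $\cW$. For $u\in\cW$, $\ev(u)$ is a combination of the words $u^{(j)}$ obtained from $\bar u$ by changing the $j$-th letter $\bar{\bullet}$ into $\star$. Suppose that $u$ is a code of $(f_1,\ldots,f_l)$ followed by blanks. A path from $0$ to $4$ reading $u$ enters the state $1$ at the sign of some term. This term is arbitrary, it determines the path, and its value is the weight of the path. Hence
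\begin{equation} \label{eval}
\ev(u)=f_1u^{(1)}+\cdots+f_lu^{(l)}.
\end{equation}

\emph{The transducer.} Define $\Theta$ on the words $u\in\Sigma^{*}$ by
$$\Theta(u)=\left\{\begin{array}{ll}
\overline{\ini(u)}+\ev(u) & \mbox{if } u\in\cW,\\[2pt]
\bar u+\overline{u^{+}} & \mbox{if $u$ is a live snapshot},\\[2pt]
\bar u & \mbox{if $u$ is an accepting snapshot},\\[2pt]
\hat u & \mbox{in all other cases}.
\end{array}\right.$$
It is the sum of $\ev$ and of four partially defined maps on words, extended by zero: $u\mapsto\overline{\ini(u)}$, $u\mapsto\bar u$, $u\mapsto\overline{u^{+}}$ and $u\mapsto\hat u$. These maps preserve length and their domains are regular languages. Their graphs are regular languages in the alphabet $\Sigma\times\Delta$; for the third map, this is because a move of $\cM$ and a step of the clock each change at most two adjacent letters, by a local rule. A deterministic finite automaton recognizing such a graph is a transducer with weights $0$ and $1$ which computes the map. The disjoint union of the five transducers computes $\Theta$, and the construction is effective.

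\smallskip
\emph{Injectivity.} Put $t_i=\lambda_i$. In the fourth case of the definition, the word $\hat u$ occurs in the image of no other word, so this case can be ignored. The elements $\Theta(v)$, for $v$ live or accepting, are triangular with respect to the clock. So they are linearly independent, and modulo their span the words $\bar v$ ($v$ dead) and $u^{(j)}$ ($u\in\cW$) remain linearly independent. Modulo this span we have, for $u\in\cW$,
$$\Theta(u)\equiv\left\{\begin{array}{ll}
\pm\overline{\fin(u)}+\ev(u) & \mbox{if $\fin(u)$ is dead},\\[2pt]
\ev(u) & \mbox{if $\fin(u)$ is accepting}.
\end{array}\right.$$
Each word on the right determines $u$, so these classes are linearly independent if and only if none of them is zero. In the first case the class is never zero. By (\ref{eval}), it is zero for some $u$ in the second case if and only if $\lambda$ is a common zero of a system of $\cS$.
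\end{proof}

All the ingredients for the first two theorems of the Introduction are now in place.

\medskip
\noindent{\it Proof of Theorem~\ref{main}.}
(i) Let $w=w_0+\sum_it_iw_i$ and form $\Gamma_w$ over $\mathbb{Z}[t_1,\ldots,t_m]$. Its component of homological degree $i$ and weight $d$ is free on a finite set of words, say of cardinality $e$, and the matrices of the differential are computable. After specialization at $\lambda$, the homology at this component is non-zero if and only if the ranks of the incoming and outgoing differentials have sum less than $e$. This means that all minors of size $e$ of the direct sum of these two matrices vanish at $\lambda$. Let $\cS$ consist of these systems of minors, for all $i\geq1$ and $d$ such that $e>0$. It is recursively enumerable, and (\ref{locus}) holds by Proposition~\ref{crit}.

(ii) Let $\cT$ be the transducer of Proposition~\ref{turing}. By Corollary~\ref{wT}, we have $w_{\cT}=w_0+\sum_it_iw_i$, where the $w_i$ have integer coefficients, and (\ref{locus}) holds.\ \rule{2mm}{2mm}

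\medskip
\noindent{\it Proof of Theorem~\ref{undec}.}
(ii) Take $m=0$. Given a Turing machine, let $\cS$ consist of the system $(0)$ if the machine halts on the empty input, and let $\cS$ be empty otherwise. A machine listing $\cS$ can be written down from the given one. Theorem~\ref{main}(ii) then computes a potential which is 3-Calabi-Yau over $k$ if and only if the given machine does not halt.

(i) We use a theorem of Halava and Hirvensalo~\cite{HH}, in the form stated in~\cite{CHHN}: no algorithm decides, given two $9\times9$ integer matrices $M_1$, $M_2$, an integer row vector $L$ and an integer column vector $C$, whether $LM_uC=0$ for some non-empty word $u$ in $\{1,2\}$. Here $M_u$ is the product of the matrices indexed by the letters of $u$. The problem remains undecidable if the empty word is allowed, since an instance of the first version reduces to the two instances of the second version with row vectors $LM_1$ and $LM_2$.

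Take $|\Sigma|=|\Delta|=2$ and $|Q|=9$. Let $\iota$ and $\phi$ be given by $L$ and $C$, let $\mu(q,a,\bar a,q')$ be the entry $(q,q')$ of $M_a$, and let the other weights be zero. Then $\Theta(u)=(LM_uC)\,\bar u$. In characteristic zero, the injectivity of $\Theta$ is therefore undecidable.

To adjust the number of variables, add $d\geq1$ new letters to $Q'$. For one of them, say $q$, add $e$ of the three rules $qa$ ($a\in\Sigma'$), where $0\leq e\leq3$. The new elements $v\sigma u$ of Lemma~\ref{rules} are distinct words containing a new letter, so the resulting quadratic family $\rho$ is still inert if and only if $\Theta$ is injective. The family $\rho^{(N)}$ has $g=3+3+(11+d)+1$ letters and $s=9+30+1+e$ elements. Thus $w(\rho^{(N)})$ has
$$4g+s+5=117+4d+e$$
variables, and this number takes every value $n\geq121$. By Lemma~\ref{raise} and Theorem~\ref{retract2}, this potential is 3-Calabi-Yau if and only if $\Theta$ is injective.\ \rule{2mm}{2mm}

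\medskip
In particular, the first degree in which $K_w$ fails to be exact is bounded by no computable function of $w$. Here are some instances of Theorem~\ref{main}, valid for each $N\geq2$.

\begin{Ex}\rm
Let $H$ be a recursively enumerable set of integers, and take $m=1$ and the systems $(t_1-j)$ for $j\in H$. We get a line $w_0+\lambda w_1$ of complex potentials whose non-Calabi-Yau members are exactly those with $\lambda\in H$. If $H$ is not recursive, the Calabi-Yau property is undecidable already for the integer points of this one line.
\end{Ex}

\begin{Ex}\rm
Let $H$ be a recursively enumerable set of primes, and take $m=0$ and the systems $(p)$ for $p\in H$. We get a potential with integer coefficients which is 3-Calabi-Yau in characteristic zero, and which fails to be so in characteristic $p$ exactly when $p\in H$. In particular, the property can hold over $\mathbb{Q}$ and fail modulo every prime.
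\end{Ex}

\begin{Ex}\rm
In the proof of Theorem~\ref{undec}(ii), take a machine which looks for a contradiction in ZFC. We get a potential with integer coefficients which is 3-Calabi-Yau if and only if ZFC is consistent.
\end{Ex}

We have not tried to optimize the bound 121. Our method says nothing about very small $n$; in particular we do not know whether the problem is decidable for $n=2$ and arbitrary $N$.

\section{Gorenstein algebras of cubic forms}

Let $f$ be a non-zero commutative cubic form in $n$ variables, all of whose monomials are square-free. Let $G(f)$ be the algebra of polynomials in the $n$ partial derivatives, modulo the annihilator of $f$. On square-free monomials differentiation agrees with contraction, so in every characteristic $G(f)$ is an artinian Gorenstein algebra of socle degree 3. Conca, Rossi and Valla~\cite{CRV} asked whether a quadratic Gorenstein algebra of socle degree 3 is always Koszul. Counterexamples were found by Mastroeni, Schenck and Stillman~\cite{MSS}, and then by McCullough and Seceleanu~\cite{McS}. We refer to~\cite{PP} for the basic facts on the quadratic dual $A^!$.

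In this section $N=2$ and $\eta=-1$. Let $\rho$ be a linearly independent family of linear combinations of elements $xx'+x'x$, with $x$ and $x'$ distinct letters. Then $w=w(\rho)$ is a combination of terms $z(yy'+y'y)$ in three distinct letters. Replacing each of them by the commutative monomial $zyy'$ gives a cubic form $f$.

\begin{Po} \label{gor}
The algebra $G(f)$ has Hilbert function $(1,n,n,1)$, where $n$ is the number of variables of $w$. It is Koszul if and only if $w$ is 3-Calabi-Yau.
\end{Po}
\begin{proof}
Put $G=G(f)$ and $A=A(w)$. We first check that the $n$ cyclic derivatives of $w$ are linearly independent. The $\partial_{z_j}w=r_j$ have degree zero in $Z$ and the $\partial_yw$ have degree one, so they can be treated separately. The $r_j$ are independent, by the assumption on $\rho$ and by (\ref{lead}). If $\sum_ye_y\,\partial_yw=0$ with $e_y\in k$, then by (\ref{swap}) the vector $(e_y)$ is in the kernel of the second map of (\ref{depth}). By Lemma~\ref{enlarge}(ii), its entries have no constant term, so they vanish.

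The trilinear form $(\xi,\xi',\xi'')\mapsto\xi\xi'\xi''f$ on linear differential operators is the tensor $c(w)$. So a quadratic tensor in these operators vanishes in $G$ if and only if it is orthogonal to all the cyclic derivatives of $w$. We get a surjection $A^!\rightarrow G$ which is bijective in degree 2. Thus $\dim G_2=n$, and $\dim G_1=n$ by Gorenstein duality.

If $w$ is 3-Calabi-Yau, $K_w$ is a linear resolution of $k$. Then $A$ and $A^!$ are Koszul and $A^!$ has Hilbert function $(1,n,n,1)$, so $G=A^!$ is Koszul. Conversely, if $G$ is Koszul, it is quadratic, hence equal to $A^!$. Then $A$ is Koszul, and the minimal resolution of $k$ over $A$ is linear with ranks $1,n,n,1$. As in the first step of the proof of Proposition~\ref{crit}, this forces $K_w$ to be exact.
\end{proof}

\begin{Cr}
(i) For any recursively enumerable set $\cS$ of systems, there are cubic forms $f_0,\ldots,f_m$ with integer coefficients, in some number $n$ of variables, with the following property. For every field $k$ and every $\lambda\in k^m$, the algebra $G(f_0+\sum_i\lambda_if_i)$ has Hilbert function $(1,n,n,1)$, and it is Koszul if and only if $\lambda\notin Z_{\cS}(k)$.

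(ii) Over any field, no algorithm decides whether a commutative Gorenstein algebra with Hilbert function $(1,n,n,1)$, given by a cubic form with integer coefficients, is Koszul. In characteristic zero, this holds for each fixed $n\geq121$.
\end{Cr}
\begin{proof}
For $N=2$ and $\eta=-1$, the families used in the proofs of Theorems~\ref{undec} and~\ref{main}(ii) consist of combinations of elements $xx'+x'x$ with $x\neq x'$. They are linearly independent for all values of the weights. Indeed, each rule other than $\sigma_0$ contains a word $qa$ occurring in no other rule, $\sigma_0$ is non-zero, and the brackets $[a,b]$, $[a,q]$, $[b,q]$ are linearly independent. The form $f$ depends linearly on $w$, and Proposition~\ref{gor} gives both statements.
\end{proof}

\end{document}
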